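\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lloc}{L^1_{\rm loc}(X)}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Inverse mean curvature flow in metric measure spaces]{Existence and comparison results for the inverse mean curvature flow in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the level set problem for the inverse mean curvature flow,
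\[
\begin{cases}
-\Delta_1 u+|Du|=0 & \text{in } X\setminus K,\\
u=0 & \text{on } K,
\end{cases}
\]
is well posed in every locally compact separable metric measure space $X$ in which no set of positive measure has zero perimeter. The initial set $K$ is any compact set of positive $1$-capacity. No curvature bound, doubling condition or Poincar\'e inequality is assumed. The result also covers Riemannian metrics with measurable coefficients, for which $u$ may be discontinuous. Solutions are defined through minimal cuts for the weight $e^{-u}$, and the proper solutions of Huisken and Ilmanen are recovered whenever they exist. The main tool is a quantitative comparison principle, which also gives the convergence of a time-discrete scheme.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{eq:Pb}
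\begin{cases}
-\Delta_1 u+|Du|=0 & \text{in } X\setminus K,\\
u=0 & \text{on } K,
\end{cases}
\end{equation}
where $\Delta_1u=\dv(|Du|^{-1}Du)$, $X$ is a metric measure space and $K\subset X$ is compact. If $X$ is a Riemannian manifold and $u$ is smooth with no critical points, then \eqref{eq:Pb} says that the boundaries of the sets $E_t:=\{u<t\}$ move with normal velocity equal to the inverse of their mean curvature.

The weak theory of \eqref{eq:Pb} was created by Huisken and Ilmanen \cite{HuIl} for their proof of the Riemannian Penrose inequality. They call a locally Lipschitz function $u$ a weak solution if
\begin{equation}\label{eq:HI}
\int_X\big(|\nabla v|-|\nabla u|+(v-u)|\nabla u|\big)\ge0
\quad\text{for all locally Lipschitz $v$ with } \{v\ne u\}\Subset X\setminus K .
\end{equation}
They prove that \emph{proper} solutions, that is, those with relatively compact sublevel sets, are unique, and that they exist in the presence of a proper subsolution. A second construction, through $p$-harmonic functions, is due to Moser \cite{Mos} (see also \cite{KoNi}). Xu obtained proper solutions from an isoperimetric inequality \cite{Xu1}, and their optimal growth was found in \cite{BMRSX}. In \cite{Xu2}, Xu constructed a maximal solution on every smooth manifold by solving an outer obstacle problem in smooth bounded domains. Both constructions rest on gradient estimates which involve the curvature of the ambient metric.

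Outside smooth Riemannian geometry, the problem has been treated one structure at a time. We mention smooth norms on $\R^n$ \cite{DGX}, crystalline norms \cite{CMS}, and the Heisenberg group \cite{CuZh,PiVe}. The roughest metrics handled so far are the continuous ones. Fogagnolo, Gatti and Pluda \cite[Theorem~1.5]{FGP} prove that there is a unique proper $BV$ solution on a complete continuous Riemannian manifold satisfying a Euclidean isoperimetric inequality, and that it has no jump part. Gatti \cite{Gat}, who develops the tools used there, asks how much of these tools survives for metrics with measurable coefficients, and observes that such a metric cannot even be restricted to a hypersurface. We know of no existence or uniqueness theorem for \eqref{eq:Pb} with a measurable metric, or in a general metric measure space.

The obstruction is more than technical. If the metric is discontinuous across a single sphere, the front may stop there for a positive time. Then $u$ jumps, the area of $\partial E_t$ does not grow exponentially, and \eqref{eq:HI} has no proper solution (see Section~\ref{sec:Example}).

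Our starting point is the work of Mart\'inez Aparicio \cite{MA} on the equation $-\Delta_1u+g(u)|Du|=h(u)f$ in Euclidean domains, which builds on \cite{MaSe,LaSe}. There, the test function $e^{-\Gamma(u)}$, with $\Gamma'=g$, makes the $1$-Laplacian and the gradient term cancel exactly. What is left is a balance law for $e^{-\Gamma(u)}z$, where $z$ stands for $Du/|Du|$. Its boundary flux is bounded by a perimeter, and both the a priori estimates and the comparison principle of \cite{MA} are read from it. For \eqref{eq:Pb}, the balance law is the identity
\begin{equation}\label{eq:Cons}
\dv\big(e^{-u}z\big)=0 .
\end{equation}
We take \eqref{eq:Cons} as the equation. In the language of maximal flows and minimal cuts \cite{Str}, it says that every $E_t$ is a minimal cut for the weight $e^{-u}$. This statement involves neither vector fields nor derivatives of $u$, so it makes sense in any metric measure space.

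Our assumptions are the following:
\begin{enumerate}
\item[i)] $X$ is a locally compact separable metric space with a Radon measure, and no set of positive measure has zero perimeter.
\item[ii)] $K$ is a compact set of positive $1$-capacity.
\end{enumerate}
Under these assumptions we show that \eqref{eq:Pb} has exactly one solution. It depends monotonically on $K$ and continuously on the distance and the measure. This covers measurable Riemannian and Finsler metrics, sub-Riemannian manifolds and connected spaces supporting a $(1,1)$-Poincar\'e inequality. Completeness is not required, and arbitrary domains are admitted as outer obstacles. Every proper solution of \eqref{eq:HI} is our solution. Conversely, if our solution is continuous and proper, then its sublevel sets minimize the Huisken--Ilmanen functional and their perimeter grows exponentially.

Two new arguments are needed. The first concerns uniqueness. Two solutions may jump along the same set, and a general space has no traces with which to compare them there. We approximate finitely many sublevel sets of both solutions by Lipschitz functions, each on a much finer scale than the next, in an order dictated by the levels. This yields an inequality of Kruzhkov type \cite{Kru} without doubling the space variable. The second concerns existence. At each time step we lower the weight as far as the capacity of $K$ allows, and a minimax argument produces the next cut. The comparison estimate then forces the scheme to converge, so no compactness theorem for $BV$ functions is used.

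Section~\ref{sec:Prelim} collects the facts we need on weighted perimeters, and Section~\ref{sec:Main} contains the definition of solution and the statements. Existence is proved in Section~\ref{sec:Exist} and the comparison principle in Section~\ref{sec:Comp}. The geometric properties of the solution are established in Section~\ref{sec:Geom}. Section~\ref{sec:Add} discusses an example, outer obstacles and some remaining questions.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation}

In what follows, $(X,d)$ is a locally compact separable metric space and $\m$ is a Radon measure on $X$. Integrals are taken with respect to $\m$ unless otherwise indicated. Sets and functions are Borel, and level sets are considered up to null sets. We write $E_k\to E$ if $\chi_{E_k}\to\chi_E$ in $\lloc$, and we recall that this convergence is metrizable. We set $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$.

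The slope of a locally Lipschitz function $f$ is
\[
|\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
\]
with value $0$ at isolated points. It is locally bounded and vanishes outside the support of $f$. For $\Phi\in C^1(\R^n)$ and $a<b$ one has
\begin{gather}
|\nabla\Phi(f_1,\dots,f_n)|\le\sum_{i=1}^n|\partial_i\Phi(f_1,\dots,f_n)|\,|\nabla f_i|,\label{eq:Chain}\\
\big|\nabla\big(a\vee (f\wedge b)\big)\big|\le\chi_{\{a\le f\le b\}}|\nabla f|.\label{eq:Trunc}
\end{gather}

\begin{remark}\label{rem:Rough}
Except in part (ii) of Theorems~\ref{th:HI} and~\ref{th:Geom}, we use no other property of the slope. These properties hold almost everywhere for $|\nabla f|:=|df|_g$, where $g$ is a Riemannian or reversible Finsler metric with measurable coefficients which is locally comparable with a smooth one. The results therefore apply to such metrics as well.
\end{remark}

\subsection{Weighted perimeters and capacities}

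Given a compact set $K$, let $\A(K)$ be the set of Lipschitz functions $\phi\colon X\to[0,1]$ with compact support such that $\phi=1$ on $K$. A \emph{weight} is a function $w\colon X\to[0,1]$. We define
\[
\En(f;w):=\int_Xw|\nabla f|,\qquad \Cp(K;w):=\inf_{\phi\in\A(K)}\En(\phi;w),
\]
\[
P_K(E;w):=\inf\Big\{\liminf_{k\to\infty}\En(\phi_k;w):\ \phi_k\in\A(K),\ \phi_k\to\chi_E\text{ in }\lloc\Big\}.
\]
The $1$-capacity of $K$ is $\Cp(K):=\Cp(K;1)$, and the perimeter of $E$ is $P(E):=P_\emptyset(E;1)$. For relatively compact sets this is the usual perimeter of \cite{Mir}. By a diagonal argument, $P_K(\cdot\,;w)$ is lower semicontinuous, and its value at $E$ is the limit of $\En(\phi_k;w)$ along some competing sequence, which we call \emph{optimal}. Clearly $P_K(E;w)\ge\Cp(K;w)$. By \eqref{eq:Trunc},
\begin{equation}\label{eq:Homog}
\En(f;w)\ge\lambda\Cp(K;w)\quad\text{if $f$ is Lipschitz, has compact support and equals $\lambda\ge0$ on $K$.}
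\end{equation}

Our only hypothesis on the space is that
\begin{equation}\label{eq:H}
P(F)=0\quad\Longrightarrow\quad\m(F)=0.
\end{equation}

\begin{lemma}\label{lem:Basic}
Let $K$ be compact, let $w$ be a weight and set $c=\Cp(K;w)$.
\begin{enumerate}
\item[(i)] $P_K(\bigcup_iF_i;w)-c\le\sum_i\big(P_K(F_i;w)-c\big)$ for every finite or countable family $(F_i)$. In particular, $P$ is countably subadditive.
\item[(ii)] $P_K(E\cup Z;w)\le P_K(E;w\chi_{X\setminus Z})+P(Z)$ for all sets $E$, $Z$.
\item[(iii)] Let $f=\lambda\phi$ with $\lambda>0$, $\phi\in\A(K)$, and let $\mu(s):=\int_{\{f\le s\}}w|\nabla f|$. Then $P_K(\{f>s\};w)\le\mu'(s)$ for a.e.\ $s\in(0,\lambda)$.
\item[(iv)] If \eqref{eq:H} holds and $P(F_k)\to0$, then $F_k\to\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\phi,\psi\in\A(K)$, then $\phi+\psi-\phi\psi$ and $\phi\psi$ belong to $\A(K)$. By \eqref{eq:Chain}, the sum of their slopes is at most $|\nabla\phi|+|\nabla\psi|$. Since $\En(\phi\psi;w)\ge c$, the claim follows for two sets. The general case follows by induction and lower semicontinuity.

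(ii) Let $\phi_k$ and $\theta_l$ be optimal for the two terms on the right. Then
\[
\En(\phi_k+\theta_l-\phi_k\theta_l;w)\le\int_Xw(1-\theta_l)|\nabla\phi_k|+\int_X|\nabla\theta_l|,
\]
and we let first $l\to\infty$ and then $k\to\infty$.

(iii) Let $\mu$ be differentiable at $s$. The functions $1\wedge h^{-1}(f-s)^+$ belong to $\A(K)$ for small $h>0$ and converge to $\chi_{\{f>s\}}$. By \eqref{eq:Trunc}, their energy is at most $h^{-1}(\mu(s+h)-\mu(s))$.

(iv) Otherwise there are a compact set $B$ and a subsequence such that $\inf_k\m(B\cap F_k)>0$ and $\sum_kP(F_k)<\infty$. The set $\bigcap_l\bigcup_{k\ge l}F_k$ has positive measure. By (i) and lower semicontinuity it has zero perimeter, against \eqref{eq:H}.
\end{proof}

\begin{remark}\label{rem:H}
Condition \eqref{eq:H} is a form of connectedness. On a connected manifold with a metric as in Remark~\ref{rem:Rough}, or on a connected space supporting a local $(1,1)$-Poincar\'e inequality, $P(F)=0$ forces $F$ or $X\setminus F$ to be null. In the second case, Lemma~\ref{lem:Basic}(ii) with $E=Z=X$ shows that all compact sets have zero capacity. Hence, in these spaces, \eqref{eq:H} follows from the assumption $\Cp(K)>0$.
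\end{remark}

\subsection{A technical lemma on almost minimal cuts}

The next inequality replaces the use of a test function in \eqref{eq:Cons}.

\begin{lemma}\label{lem:Flux}
Let $w$ be a weight, and let $\phi_1,\dots,\phi_n\in\A(K)$ satisfy $\En(\phi_i;w)\le\Cp(K;w)+\delta_i$. Let $f_1,\dots,f_m$ be Lipschitz functions and $\Phi\in C^1(\R^{n+m})$. Suppose that $\Theta:=\Phi(\phi_1,\dots,\phi_n,f_1,\dots,f_m)$ has compact support and vanishes on $K$, and that $|\partial_i\Phi|\le1$ for $i\le n$, the derivatives being evaluated at the same arguments. Then
\[
\Big|\sum_{i=1}^n\int_Xw\,\partial_i\Phi\,|\nabla\phi_i|\Big|\le\sum_{l=1}^m\int_Xw\,|\partial_{n+l}\Phi|\,|\nabla f_l|+\sum_{i=1}^n\delta_i .
\]
\end{lemma}

\begin{proof}
The functions $\sum_i\phi_i\pm\Theta$ equal $n$ on $K$. By \eqref{eq:Homog} and \eqref{eq:Chain},
\[
n\Cp(K;w)\le\sum_{i=1}^n\int_Xw\,(1\pm\partial_i\Phi)|\nabla\phi_i|+\sum_{l=1}^m\int_Xw\,|\partial_{n+l}\Phi|\,|\nabla f_l| .
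\]
It remains to use the bound on $\En(\phi_i;w)$.
\end{proof}

\section{Main results}\label{sec:Main}

We write $\kappa:=\Cp(K)$. It is convenient to define exact and approximate solutions at the same time.

\begin{defin}\label{def:Sol}
Let $\delta\ge0$. A function $u\colon X\to[0,\infty]$ is a \emph{$\delta$-solution} to \eqref{eq:Pb}, or a $\delta$-solution starting from $K$, if
\begin{equation}\label{eq:Def}
P_K\big(\{u<t\};e^{-(u\wedge t)}\big)\le\Cp(K;e^{-u})+\delta\qquad\text{for every }t>0.
\end{equation}
A \emph{solution} is a $0$-solution.
\end{defin}

\begin{remark}\label{rem:Def}
For $\delta=0$ the opposite inequality always holds. Thus \eqref{eq:Def} asks that $E_t$ be a minimal cut for the weight $e^{-u}$, and that its cost be unchanged if the weight is raised to $e^{-t}$ outside $E_t$. For a classical proper solution, both sides equal $e^{-t}P(E_t)$.

Finiteness of the left-hand side gives $K\subset E_t$, so $u=0$ a.e.\ on $K$. Moreover, the left-hand side is at least $e^{-t}\kappa$, and letting $t\to0$ we find that
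\begin{equation}\label{eq:CapBounds}
\kappa-\delta\le\Cp(K;e^{-u})\le\kappa .
\end{equation}
No properness is required. The condition at infinity is encoded in the compact support of the functions in $\A(K)$.
\end{remark}

\subsection{Existence of solution}

\begin{theorem}\label{th:Exist}
Assume \eqref{eq:H}, and let $K$ be a compact set with $\Cp(K)>0$. Then \eqref{eq:Pb} has a solution $u$. Moreover, if $u_k$ is any sequence of $\delta_k$-solutions with $\delta_k\to0$, then $e^{-u_k}\to e^{-u}$ in $\lloc$.
\end{theorem}

The second assertion contains the continuous dependence on the ambient structure.

\begin{corollary}\label{cor:Stab}
In the setting of Theorem~\ref{th:Exist}, let $d_k$ and $\m_k$ be distances and measures with $L_k^{-1}d\le d_k\le L_kd$ and $L_k^{-1}\m\le\m_k\le L_k\m$, where $L_k\to1$. Let $u_k$ be the solution in $(X,d_k,\m_k)$. Then $e^{-u_k}\to e^{-u}$ in $\lloc$.
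\end{corollary}

Indeed, the energies in the two spaces differ by at most a factor $L_k^2$, so $u_k$ is an $(L_k^4-1)\kappa$-solution in $(X,d,\m)$.

\subsection{Comparison principle and uniqueness of solution}

The following estimate holds in every space, even without \eqref{eq:H}.

\begin{theorem}\label{th:Comp}
Let $K_1\subset K_2$ be compact sets and $0\le\delta\le1$. Let $u$ and $v$ be $\delta$-solutions starting from $K_1$ and $K_2$, respectively. Then, for all $0<s<t$,
\[
P\big(\{u<s\}\setminus\{v<t\}\big)\le C\sqrt\delta,
\]
where $C$ depends only on $s$, $t$ and $\Cp(K_2)$.
\end{theorem}

Taking $\delta=0$ and letting $s<t$ range over the rationals, we obtain the comparison principle.

\begin{corollary}\label{cor:Uniq}
Assume \eqref{eq:H}. If $u$ and $v$ are solutions starting from $K_1$ and $K_2$, with $K_1\subset K_2$, then $v\le u$ a.e. In particular, the solution given by Theorem~\ref{th:Exist} is unique.
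\end{corollary}

Some hypothesis like \eqref{eq:H} is necessary. If $X$ has a compact open subset disjoint from $K$, then a solution can be given any constant value on it.

\subsection{Geometric properties of the solution}

We first relate Definition~\ref{def:Sol} to the formulation of Huisken and Ilmanen. In part (ii), $|Du|$ denotes the total variation measure of \cite{Mir,AmDM}.

\begin{theorem}\label{th:HI}
Let $u\colon X\to[0,\infty)$ be continuous, with $u=0$ on $K$ and $\{u\le t\}$ compact for every $t$.
\begin{enumerate}
\item[(i)] If $u$ is locally Lipschitz and satisfies \eqref{eq:HI}, then $u$ is a solution to \eqref{eq:Pb}.
\item[(ii)] If $X$ is complete and $u$ is a solution to \eqref{eq:Pb}, then, for every $t>0$, we have $P(E_t)=\kappa e^t$ and
\begin{equation}\label{eq:HIsets}
P(E_t)-|Du|(E_t)\le\int_X|\nabla\theta|-\int_X\theta\,\mathrm{d}|Du|\qquad\text{for all }\theta\in\A(K).
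\end{equation}
\end{enumerate}
\end{theorem}

By (i) and uniqueness, our solution coincides with the positive part of the proper solution of \cite{HuIl} whenever the latter exists. By Corollary~\ref{cor:Stab}, for a continuous metric it is the limit of the proper flows of uniformly approximating smooth metrics, when these flows exist.

The last result requires no continuity of $u$. Its second part is the counterpart in our setting of the properness theorem of \cite{Xu1} and of the optimal growth estimate of \cite{BMRSX}.

\begin{theorem}\label{th:Geom}
Let $\Cp(K)>0$ and let $u$ be a solution to \eqref{eq:Pb}.
\begin{enumerate}
\item[(i)] For every $t>0$ and every set $F$, we have $P(E_t)\le\kappa e^t$ and $P(E_t\cap F)\le P(F)$. In particular, $E_t$ is outward minimizing.
\item[(ii)] Suppose that closed balls are compact and that $P(F)\ge I(\m(F))$ for every set $F$, where $I$ is an increasing homeomorphism of $[0,\infty]$ with $\int_0^1\mathrm{d}v/I(v)<\infty$. Then every $E_t$ is bounded, up to a null set. If $I(v)=c\,v^{(n-1)/n}$ with $n>1$, then
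\[
u(x)\ge(n-1)\log d(x,K)-\log\kappa-C(n,c)\qquad\text{for a.e.\ }x\in X\setminus K .
\]
\end{enumerate}
\end{theorem}

\section{Proof of the existence theorem}\label{sec:Exist}

We first construct $\delta$-solutions for every $\delta>0$ and then let $\delta\to0$. The second part uses Theorem~\ref{th:Comp}, whose proof in Section~\ref{sec:Comp} is independent of the present section.

\subsection{Approximation scheme}

We say that a weight $w$ is \emph{feasible} if $\Cp(K;w)=\kappa$, that is, if $\En(\phi;w)\ge\kappa$ for all $\phi\in\A(K)$. The following lemma is one step of the scheme.

\begin{lemma}\label{lem:Step}
Let $h>0$, and let $h\le\underline w\le\overline w$ be weights such that $\overline w$ is feasible and $\underline w$ is not. Then there are a feasible weight $w$ and a set $F$ such that
\[
\underline w\le w\le\overline w,\qquad P_K(F;w)\le\kappa,\qquad w=\underline w\ \text{ a.e.\ in }X\setminus F .
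\]
\end{lemma}

\begin{proof}
The feasible weights between $\underline w$ and $\overline w$ form a nonempty weakly-$*$ compact subset of $L^\infty(X)$. Let $w$ minimize $\int_Xw\xi$ in this set, for a fixed positive $\xi\in L^1(X)$. The set $G:=\{w>\underline w\}$ has positive measure because $\underline w$ is not feasible. Let $X_n$ be an increasing sequence of compact sets covering $X$, and put $G_n:=X_n\cap\{w-\underline w\ge1/n\}$. We consider only those $n$ for which $\m(G_n)>0$.
\medskip

\textbf{Step 1.} An almost minimal function with large slope on $G_n$.
\smallskip

Let $\mathcal Q$ be the convex cone of the pairs $(\lambda,g)\in[0,\infty)\times L^1(X)$ such that $g\ge\lambda|\nabla\phi|$ for some $\phi\in\A(K)$. For $(\lambda,g)\in\mathcal Q$ and $\theta\in L^\infty(X)$ with $0\le\theta\le\chi_{G_n}$, we set
\[
L(\lambda,g;\theta):=\int_Xwg-\lambda\kappa+\int_X\theta(1-g).
\]
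This function is affine and continuous in $(\lambda,g)$. It is also affine and weakly-$*$ continuous in $\theta$, which ranges over a weakly-$*$ compact convex set. By Sion's minimax theorem \cite{Sio}, $\inf_{\mathcal Q}\sup_\theta L=\sup_\theta\inf_{\mathcal Q}L$.

We claim that this number is not positive. Otherwise, $\inf_{\mathcal Q}L>0$ for some $\theta$. The choice $(\lambda,g)=(0,0)$ gives $\int_X\theta>0$. Since $\mathcal Q$ is a cone, we must also have $\int_X(w-\theta)|\nabla\phi|\ge\kappa$ for all $\phi\in\A(K)$. Then $w-\theta/n$ is feasible and lies above $\underline w$, which contradicts the minimality of $w$.

Consequently, for every $\eta>0$ there are $f=\lambda\phi$, with $\lambda\ge0$ and $\phi\in\A(K)$, and $g\ge|\nabla f|$ such that
\[
\big(\En(f;w)-\lambda\kappa\big)+\int_Xw\,(g-|\nabla f|)+\int_{G_n}(1-g)^+\le\eta .
\]
The three terms are nonnegative, and $h\le w\le1$. Hence
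\begin{equation}\label{eq:Step1}
\En(f;w)\le\lambda\kappa+\eta,\qquad\int_{G_n}(1-|\nabla f|)^+\le\frac\eta h .
\end{equation}

\textbf{Step 2.} An almost minimal cut containing most of $G_n$.
\smallskip

Let $\mu$ be as in Lemma~\ref{lem:Basic}(iii). Since $w$ is feasible, $\mu'\ge\kappa$ a.e.\ in $(0,\lambda)$. Moreover, $\mu$ is nondecreasing and $\mu(\lambda)\le\lambda\kappa+\eta$. Therefore
\begin{equation}\label{eq:Step2}
\int_0^\lambda(\mu'(s)-\kappa)\,\mathrm{d}s\le\eta,\qquad\mu(s)\le s\kappa+\eta\quad\text{for }0\le s\le\lambda .
\end{equation}
From \eqref{eq:Step1} and \eqref{eq:Step2} we obtain, for $0\le s\le\lambda$,
\begin{equation}\label{eq:Step3}
\m(G_n\cap\{f\le s\})\le\int_{G_n}(1-|\nabla f|)^++\int_{\{f\le s\}}|\nabla f|\le\frac{2\eta+s\kappa}{h}.
\end{equation}
For $s=\lambda$ the left-hand side is $\m(G_n)>0$, so $\lambda\ge\sqrt\eta$ if $\eta$ is small. By \eqref{eq:Step2} and Lemma~\ref{lem:Basic}(iii), there is $s\in(0,\sqrt\eta)$ with $P_K(\{f>s\};w)\le\kappa+\sqrt\eta$. Taking $\eta$ small enough and recalling \eqref{eq:Step3}, we find a set $F_n:=\{f>s\}$ such that
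\[
P_K(F_n;w)\le\kappa+2^{-n},\qquad\m(G_n\setminus F_n)\le2^{-n}.
\]

\textbf{Step 3.} Conclusion.
\smallskip

Let $F:=\bigcap_l\bigcup_{n\ge l}F_n$. Lemma~\ref{lem:Basic}(i) and lower semicontinuity give $P_K(F;w)\le\kappa$. The sets $G_n$ increase to $G$, so the Borel--Cantelli lemma gives $\m(G\setminus F)=0$.
\end{proof}

\begin{proposition}\label{prop:Scheme}
If $\kappa>0$, then \eqref{eq:Pb} has an $(e^\varepsilon-1)\kappa$-solution for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
Set $h_j:=e^{-j\varepsilon}$, $w_0:=1$ and $U_0:=\emptyset$. For $j\ge1$ we construct feasible weights $w_j\le w_{j-1}$ and sets $U_j\supset U_{j-1}$ such that $P_K(U_j;w_j)\le\kappa$ and, almost everywhere,
\begin{equation}\label{eq:Scheme}
w_j=w_{j-1}\ \text{ in }U_{j-1},\qquad h_j\le w_j\le h_{j-1}\ \text{ in }U_j\setminus U_{j-1},\qquad w_j=h_j\ \text{ in }X\setminus U_j .
\end{equation}
Given $w_{j-1}$ and $U_{j-1}$, let $\underline w$ be equal to $w_{j-1}$ in $U_{j-1}$ and to $h_j$ elsewhere. If $\underline w$ is feasible, we take $w_j:=\underline w$ and $U_j:=U_{j-1}$. This does not occur for $j=1$, since $\kappa>0$. If $\underline w$ is not feasible, Lemma~\ref{lem:Step} with $\overline w=w_{j-1}$ gives a weight $w_j$ and a set $F$, and we take $U_j:=U_{j-1}\cup F$. For $j\ge2$ we have $P_K(U_{j-1};w_j)\le\kappa$, because $w_j\le w_{j-1}$. Thus $P_K(U_j;w_j)\le\kappa$ in all cases, by Lemma~\ref{lem:Basic}(i).

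Now define $u:=(j-1)\varepsilon$ in $U_j\setminus U_{j-1}$, and $u:=\infty$ outside $\bigcup_jU_j$. The weight $\lim_jw_j$ is feasible by dominated convergence, and it is at most $e^{-u}$ by \eqref{eq:Scheme}. Hence $\Cp(K;e^{-u})=\kappa$. If $(j-1)\varepsilon<t\le j\varepsilon$, then $\{u<t\}=U_j$, and \eqref{eq:Scheme} gives $e^{-(u\wedge t)}\le e^\varepsilon w_j$. So the left-hand side of \eqref{eq:Def} is at most $e^\varepsilon\kappa$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:Exist}]
Let $u_k$ be $\delta_k$-solutions with $\delta_k\to0$, which exist by Proposition~\ref{prop:Scheme}. We may suppose that $\delta_k\le1$. By Corollary~\ref{cor:Uniq}, it is enough to prove that $e^{-u_k}$ converges to $e^{-u}$ for some solution $u$.
\medskip

\textbf{Step 1.} Convergence of the sequence.
\smallskip

For $\gamma>0$ we have
\[
(e^{-u_k}-e^{-u_l})^+\le\gamma+(e^{-\gamma-u_k}-e^{-u_l})^+=\gamma+\int_\gamma^\infty e^{-t}\chi_{\{u_k<t-\gamma\}\setminus\{u_l<t\}}\,\mathrm{d}t .
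\]
For each $t>\gamma$, the set in the integral tends to $\emptyset$ as $k,l\to\infty$, by Theorem~\ref{th:Comp} and Lemma~\ref{lem:Basic}(iv). Since $\gamma$ is arbitrary, $e^{-u_k}$ is a Cauchy sequence in $\lloc$. We denote its limit by $e^{-u}$. By \eqref{eq:CapBounds}, $\En(\phi;e^{-u})=\lim_k\En(\phi;e^{-u_k})\ge\kappa$ for all $\phi\in\A(K)$. Thus $\Cp(K;e^{-u})=\kappa$.
\medskip

\textbf{Step 2.} A uniform bound outside a set of small perimeter.
\smallskip

Call $s>0$ \emph{regular} if $\m(\{u=s\})=0$. All but countably many values are regular, and $\{u_k<s\}\to\{u<s\}$ for these values. Fix a regular $t$ and $\gamma>0$. Choose $0=s_0<s_1<\dots<s_n=t$ with $s_i$ regular and $s_i-s_{i-1}<\gamma$ for $i\ge1$, and define
\[
Z_k:=\bigcup_{i=1}^n\big(\{u<s_i\}\setminus\{u_k<s_i+\gamma\}\big).
\]
We apply Theorem~\ref{th:Comp} to $u_l$ and $u_k$ and let $l\to\infty$. By lower semicontinuity and subadditivity, $P(Z_k)\le C\sqrt{\delta_k}$ with $C$ independent of $k$. In particular $Z_k\to\emptyset$. Outside $Z_k$, the inequalities $s_{i-1}\le u<s_i$ imply $u_k<u+2\gamma$. Hence
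\begin{equation}\label{eq:Quasi}
e^{-(u\wedge t)}\le e^{2\gamma}e^{-(u_k\wedge t)}\qquad\text{in }X\setminus Z_k .
\end{equation}

\textbf{Step 3.} The limit satisfies \eqref{eq:Def}.
\smallskip

By Lemma~\ref{lem:Basic}(ii) and \eqref{eq:Quasi},
\[
P_K\big(\{u_k<t\}\cup Z_k;e^{-(u\wedge t)}\big)\le e^{2\gamma}(\kappa+\delta_k)+P(Z_k).
\]
Letting $k\to\infty$ and then $\gamma\to0$, we obtain $P_K(E_t;e^{-(u\wedge t)})\le\kappa$ for regular $t$. For an arbitrary $t>0$, take regular values $t_i\uparrow t$. Then $E_{t_i}\to E_t$ and $e^{-(u\wedge t)}\le e^{-(u\wedge t_i)}$, so the same inequality follows by lower semicontinuity.
\end{proof}

\section{Proof of the comparison principle}\label{sec:Comp}

We first describe the argument for smooth solutions, as a guide to the proof. Let $z_u$ and $z_v$ be the unit normals to the level sets, and let $r>0$. By \eqref{eq:Cons}, the field $e^{-u}z_u-e^{r-v}z_v$ has zero flux through the boundary of $\{u<v-r\}\cap\{u<s\}$. The flux density is nonnegative where $u=v-r$, and it is positive on the rest of the boundary. That part must therefore have zero area. In the proof, the characteristic function of this set is replaced by a polynomial in finitely many Lipschitz functions.

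\begin{proof}[Proof of Theorem~\ref{th:Comp}]
We write $\rho:=e^{-u}$, $\sigma:=e^{-v}$ and $\kappa_2:=\Cp(K_2)$. The letter $C$ denotes constants depending only on $s$, $t$ and $\kappa_2$. Fix an integer $N\ge2s/(t-s)$, and set
\[
\tau:=\frac sN,\qquad M:=\Big\lfloor\frac{t-s}{2\tau}\Big\rfloor\ge1,\qquad h_j:=e^{-j\tau},\qquad A_j:=\{u<j\tau\}\quad(0\le j\le N).
\]
Note that $N/M\le4s/(t-s)$, $(N+M)\tau<t$ and $A_0=\emptyset$. By an optimal sequence for a sublevel set of $u$ or $v$, we mean one for the left-hand side of \eqref{eq:Def}.
\medskip

\textbf{Step 1.} Choice of a shift.
\smallskip

For $1\le i\le N+M$, fix an optimal sequence $(b^i_k)_k$ for $\{v<i\tau\}$. By \eqref{eq:Def}, $\limsup_k\int_X|\nabla b^i_k|\le e^t(\kappa_2+1)$. Passing to subsequences, we may assume that the limits
\[
q_{i,j}:=\lim_{k\to\infty}\int_{A_j\setminus A_{j-1}}|\nabla b^i_k|\qquad(1\le j\le N)
\]
exist. Their sum over all $i$ and $j$ is at most $(N+M)e^t(\kappa_2+1)$. Hence there is $m\in\{1,\dots,M\}$ such that
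\begin{equation}\label{eq:Shift}
\sum_{j=1}^Nq_{j+m,j}\le\frac{N+M}{M}\,e^t(\kappa_2+1)\le C .
\end{equation}
We set $r:=m\tau\le(t-s)/2$, $\tilde\sigma:=e^r\sigma$, and
\[
B_0:=\{v<t\},\qquad B_j:=\{v<j\tau+r\}\quad(1\le j\le N).
\]
Thus $A_j=\{\rho>h_j\}$ and $B_j=\{\tilde\sigma>h_j\}\subset B_0$ for $1\le j\le N$.
\medskip

\textbf{Step 2.} Choice of the Lipschitz approximations.
\smallskip

Fix optimal sequences for $B_0$ and for the sets $A_j$, $j\ge1$. For $B_j$, $j\ge1$, we use $(b^{j+m}_k)_k$. Given $\eta>0$, we pick one function from each sequence, writing $a_j$ for $A_j$ and $b_j$ for $B_j$. We arrange them in the list
\begin{equation}\label{eq:List}
b_0,\ b_1,\ a_1,\ b_2,\ a_2,\ \dots,\ b_N,\ a_N ,
\end{equation}
and choose them \emph{from right to left}. Each function $c$, associated with the set $S$, is taken so far along its sequence that:
\begin{enumerate}
\item[(a)] $\int_X|c-\chi_S|\,|\nabla c'|\le\eta$ for every $c'$ to the right of $c$ in \eqref{eq:List};
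\item[(b)] $c$ is within $\eta$ of $\chi_S$ in a fixed distance inducing the topology of $\lloc$;
\item[(c)] its energy is within $\eta$ of its limit, and so is $\int_{A_j\setminus A_{j-1}}|\nabla c|$ if $c=b_j$ with $j\ge1$.
\end{enumerate}
Condition (a) can be met because the functions $c'$ have already been chosen, and their slopes are bounded and compactly supported. Below, $o(1)$ denotes quantities that vanish as $\eta\to0$ for fixed $N$.

By (c) and \eqref{eq:Def},
\[
\Cp(K_1;\rho)\le\En(a_j;\rho)\le\En(a_j;\rho\vee h_j)\le\Cp(K_1;\rho)+\delta+\eta,
\]
and the analogous chain holds for $b_j$, with $K_2$ and $\sigma$. So Lemma~\ref{lem:Flux} applies to the $a_j$ with weight $\rho$, and to the $b_j$ with weight $\sigma$, with errors $\delta+\eta$. Furthermore,
\begin{gather}
\int_X(\rho\vee h_j-\rho)|\nabla a_j|\le\delta+\eta,\qquad\int_X(\tilde\sigma\vee h_j-\tilde\sigma)|\nabla b_j|\le e^r(\delta+\eta)\qquad(1\le j\le N),\label{eq:Raise1}\\
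\int_X(\sigma\vee e^{-t}-\sigma)|\nabla b_j|\le\delta+\eta\qquad(0\le j\le N).\label{eq:Raise2}
\end{gather}

\textbf{Step 3.} An inequality of Kruzhkov type.
\smallskip

Define $\Phi_{N+1}:=0$ and
\[
\Phi_j:=(1-b_j)\big(a_j+(1-a_j)\Phi_{j+1}\big)\qquad(j=N,\dots,1).
\]
These functions take values in $[0,1]$ and have compact support. Since $b_1=1$ on $K_2$, the function $\Phi_1$ vanishes on $K_2\supset K_1$. We regard $\Phi_1$ as a polynomial in the $a_j$ and $b_j$. With $\pi_j:=\prod_{1\le l<j}(1-a_l)(1-b_l)$, its derivatives are
\[
\alpha_j:=\frac{\partial\Phi_1}{\partial a_j}=\pi_j(1-b_j)(1-\Phi_{j+1}),\qquad
\beta_j:=-\frac{\partial\Phi_1}{\partial b_j}=\pi_j\big(a_j+(1-a_j)\Phi_{j+1}\big).
\]
Both lie in $[0,1]$. Moreover,
\begin{equation}\label{eq:Signs}
\alpha_j\le1-b_j\quad(j\ge1),\qquad\beta_j\le1-a_{j-1}\quad(j\ge2).
\end{equation}
Two applications of Lemma~\ref{lem:Flux}, with sums over $1\le j\le N$, give
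\begin{align*}
\sum_j\int_X\rho\,\alpha_j|\nabla a_j|&\le\sum_j\int_X\rho\,\beta_j|\nabla b_j|+N(\delta+\eta),\\
\sum_j\int_X\tilde\sigma\,\beta_j|\nabla b_j|&\le\sum_j\int_X\tilde\sigma\,\alpha_j|\nabla a_j|+e^rN(\delta+\eta).
\end{align*}
We raise the weights on the left by means of \eqref{eq:Raise1} and add the two inequalities. The result is
\begin{equation}\label{eq:Kato}
\sum_j\int_X(\rho\vee h_j-\tilde\sigma)\,\alpha_j|\nabla a_j|\le\sum_j\int_X(\rho-\tilde\sigma\vee h_j)\,\beta_j|\nabla b_j|+CN\delta+o(1).
\end{equation}

Consider the $j$-th integral on the left. Since $b_j$ is to the left of $a_j$ in \eqref{eq:List}, the contribution of $B_j$ is $o(1)$, by \eqref{eq:Signs} and (a). Outside $B_j$ we have $\tilde\sigma\le h_j$, so the integrand is nonnegative. Outside $B_0$ we have $\tilde\sigma\le e^{r-t}$, and therefore
\[
\rho\vee h_j-\tilde\sigma\ge e^{-s}-e^{-(s+t)/2}>0 .
\]

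Consider now the $j$-th integral on the right. If $j\ge2$, then $a_{j-1}$ is to the left of $b_j$, so the contribution of $A_{j-1}$ is $o(1)$, again by \eqref{eq:Signs} and (a). Outside $A_j$ we have $\rho\le h_j$, so the integrand is nonpositive. In $A_j\setminus A_{j-1}$ we have $\rho-\tilde\sigma\vee h_j\le h_{j-1}-h_j\le\tau$. By (c) and \eqref{eq:Shift}, the sum of these integrals is at most $C\tau+o(1)$.

Inserting these bounds in \eqref{eq:Kato}, we arrive at
\begin{equation}\label{eq:Gain}
\sum_{j=1}^N\int_{X\setminus B_0}\alpha_j|\nabla a_j|\le C\Big(\frac1N+N\delta\Big)+o(1).
\end{equation}

\textbf{Step 4.} The perimeter estimate.
\smallskip

Let
\[
\Psi:=\Big(1-\prod_{j=1}^N(1-a_j)\Big)\prod_{j=0}^N(1-b_j).
\]
This function belongs to $\A(\emptyset)$ and vanishes on $K_2$. By (b), it converges to $\chi_{A_N\setminus B_0}$ as $\eta\to0$. The definition of $\Phi_j$ gives $1-\Phi_j\ge(1-a_j)(1-\Phi_{j+1})$, and hence $1-\Phi_{j+1}\ge\prod_{l>j}(1-a_l)$. It follows that
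\[
0\le\frac{\partial\Psi}{\partial a_j}=\prod_{l\ne j}(1-a_l)\prod_{l=0}^N(1-b_l)\le(1-b_0)\,\alpha_j .
\]
Since $b_0$ is the first function in \eqref{eq:List}, condition (a) and \eqref{eq:Gain} yield
\[
J:=\sum_{j=1}^N\int_X\frac{\partial\Psi}{\partial a_j}|\nabla a_j|\le C\Big(\frac1N+N\delta\Big)+o(1).
\]
All the derivatives $\partial\Psi/\partial b_j$ lie in $[-1,0]$. By Lemma~\ref{lem:Flux} with weight $\sigma$, and by \eqref{eq:Raise2},
\[
e^{-t}\sum_{j=0}^N\int_X\Big|\frac{\partial\Psi}{\partial b_j}\Big||\nabla b_j|\le J+2(N+1)(\delta+\eta).
\]
We combine the last two estimates through \eqref{eq:Chain} and let $\eta\to0$. This gives
\[
P(A_N\setminus B_0)\le C\Big(\frac1N+N\delta\Big).
\]
The set $A_N\setminus B_0=\{u<s\}\setminus\{v<t\}$ does not depend on $N$. If $\delta=0$, we let $N\to\infty$. If $\delta>0$, we take the smallest admissible $N\ge\delta^{-1/2}$.
\end{proof}

\section{Proof of the geometric properties}\label{sec:Geom}

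We begin with two localized forms of \eqref{eq:Def}.

\begin{lemma}\label{lem:Local}
Let $u$ be a solution, $t>0$, and let $a_k$ be an optimal sequence for $P_K(E_t;e^{-(u\wedge t)})$. Let $\theta\in\A(\emptyset)$, and let $\zeta\colon X\to[0,1]$ be Lipschitz, with $\zeta=0$ on $K$ and $|\nabla\zeta|\in L^1(X)$. Then
\begin{align}
\limsup_{k\to\infty}\int_X\theta|\nabla a_k|&\le\int_{X\setminus E_t}e^{t-u}|\nabla\theta|,\label{eq:Out}\\
\limsup_{k\to\infty}\int_X\zeta|\nabla a_k|&\le\int_{E_t}e^{t-u}|\nabla\zeta|.\label{eq:In}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Def}, both $\En(a_k;e^{-u})$ and $\En(a_k;e^{-(u\wedge t)})$ tend to $\Cp(K;e^{-u})$. We apply Lemma~\ref{lem:Flux} with weight $e^{-u}$ to $\Theta=(1-a_k)\theta$ and to $\Theta=a_k\zeta$. On the left-hand side, $e^{-u}$ can be replaced by $e^{-(u\wedge t)}\ge e^{-t}$ at a cost that vanishes as $k\to\infty$.
\end{proof}

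\begin{proof}[Proof of Theorem~\ref{th:HI}]
(i) This is the cancellation used in \cite[Proposition~5.1]{MA}, in variational form. Let $0<h<t$, and let $\psi\in C^1(\R)$ be nonincreasing, with $\psi=1$ on $(-\infty,t-h]$ and $\psi=0$ on $[t,\infty)$. Let $\phi\in\A(K)$ be equal to $1$ near $K$. Such functions suffice to compute capacities, as one sees by considering $1\wedge(1+\eta)\phi$.

For small $\lambda>0$, set $v:=u-\lambda e^{-u}(\phi-\psi(u))$. Then $\{v\ne u\}\Subset X\setminus K$ and, by \eqref{eq:Chain},
\[
|\nabla v|\le\Big(1+\lambda e^{-u}\big(\phi-\psi(u)+\psi'(u)\big)\Big)|\nabla u|+\lambda e^{-u}|\nabla\phi| .
\]
When this is inserted in \eqref{eq:HI}, the terms containing $\phi-\psi(u)$ cancel. Since $\psi'(u)=0$ where $u\ge t$, we obtain
\[
\En\big(\psi(u);e^{-(u\wedge t)}\big)\le\int_Xe^{-u}|\psi'(u)|\,|\nabla u|\le\En(\phi;e^{-u}).
\]
Now $\psi(u)\in\A(K)$, and $\psi(u)\to\chi_{E_t}$ as $h\to0$. This proves \eqref{eq:Def} with $\delta=0$.

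(ii) The bound $P(E_t)\le\kappa e^t$ is immediate from \eqref{eq:Def}. For the opposite one, let $0<t'<t$, and take $\zeta\in\A(\{u\le t'\})$ with support in $E_t$. If $\theta_k$ is optimal for $P(E_t)$, then \eqref{eq:CapBounds} gives
\[
\kappa\le\En(\theta_k+\zeta-\theta_k\zeta;e^{-u})\le e^{-t'}\int_X|\nabla\theta_k|+\int_X(1-\theta_k)|\nabla\zeta| .
\]
Letting $k\to\infty$ and $t'\to t$, we get $P(E_t)=\kappa e^t$.

Recall from \cite{Mir,AmDM} that, on open sets $U$, the measure $|Df|(U)$ is the infimum of $\liminf_k\int_U|\nabla f_k|$ over locally Lipschitz functions $f_k\to f$ in $L^1_{\rm loc}(U)$. Recall also the coarea formula $|Du|=\int_0^\infty|D\chi_{E_s}|\,\mathrm{d}s$. The measure $|D\chi_{E_s}|$ has mass $\kappa e^s$ and, as $u$ is continuous, it is concentrated on $\{u=s\}$. Thus $|Du|(E_t)=\kappa(e^t-1)$, and the left-hand side of \eqref{eq:HIsets} equals $\kappa$.

Let $\theta\in\A(K)$. The definition of $|D\chi_{E_s}|$ on the open sets $\{\theta>\lambda\}$, Fatou's lemma and \eqref{eq:Out} give $\int_X\theta\,\mathrm{d}|D\chi_{E_s}|\le\int_{\{u\ge s\}}e^{s-u}|\nabla\theta|$. Integrating in $s$, we conclude that
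\[
\int_X\theta\,\mathrm{d}|Du|\le\int_X(1-e^{-u})|\nabla\theta|\le\int_X|\nabla\theta|-\kappa . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Geom}]
(i) The first inequality follows from \eqref{eq:Def}. For the second one, let $\theta\in\A(\emptyset)$. Since $u\ge t$ outside $E_t$, \eqref{eq:Out} implies that
\[
\limsup_{k\to\infty}\int_X|\nabla(a_k\theta)|\le\int_{X\setminus E_t}|\nabla\theta|+\int_{E_t}|\nabla\theta|=\int_X|\nabla\theta| .
\]
It suffices to let $\theta$ run through an optimal sequence for $P(F)$.

(ii) As in \cite{Xu1}, we use a differential inequality for the volume outside a ball. Write $d_K:=d(\cdot,K)$ and, for integers $j\ge1$,
\[
\Lambda(v):=\int_0^v\frac{\mathrm{d}y}{I(y)},\qquad v_j:=I^{-1}(\kappa e^j),\qquad r_j:=2e\sum_{i=1}^j\Lambda(v_i),\qquad r_0:=0 .
\]
By (i), $\m(E_j)\le v_j$. We prove by induction that $E_j\subset\{d_K\le r_j\}$, starting from $E_0=\emptyset$.

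Let $V(r):=\m(E_j\cap\{d_K>r\})$, let $r>r_{j-1}$ be a point where $V$ is differentiable, and set $\zeta:=1\wedge h^{-1}(d_K-r)^+$. By the induction hypothesis, $u\ge j-1$ a.e.\ where $|\nabla\zeta|\ne0$. Hence \eqref{eq:In} with $t=j$ gives
\[
\limsup_{k\to\infty}\int_X|\nabla(a_k\zeta)|\le(e+1)\int_{E_j}|\nabla\zeta|\le2e\,\frac{V(r)-V(r+h)}{h}.
\]
Letting $h\to0$, we obtain $I(V(r))\le P(E_j\cap\{d_K>r\})\le-2eV'(r)$. So the nonincreasing function $\Lambda(V)$ has derivative at most $-1/(2e)$ almost everywhere in $\{r>r_{j-1}:V(r)>0\}$. Since $\Lambda(V)\le\Lambda(v_j)$, it follows that $V(r_j)=0$.

If $I(v)=c\,v^{(n-1)/n}$, then $r_j\le C(n,c)(\kappa e^j)^{1/(n-1)}$. The growth estimate follows by taking $j=\lfloor u(x)\rfloor+1$ at the points where $u$ is finite.
\end{proof}

\section{Additional comments}\label{sec:Add}

\subsection{A discontinuous solution}\label{sec:Example}

Let $n\ge2$ and $A>1$. On $\R^n$, in polar coordinates, consider the measurable metric
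\[
g=\mathrm{d}r^2+a(r)^{\frac2{n-1}}r^2g_{\mathbb S^{n-1}},\qquad a(r)=1\ \text{ if }r<2,\qquad a(r)=A\ \text{ if }r\ge2 .
\]
Let $K$ be the closed unit ball and $\omega:=|\mathbb S^{n-1}|$. We claim that the solution is
\[
u=\log\big(a(r)r^{n-1}\big)\qquad\text{for }r\ge1 .
\]
Indeed, outside $K$ the measure $e^{-u}\mathrm{vol}_g$ is the product of $\mathrm{d}r$ and the measure of the unit sphere. Integrating along rays, we find $\Cp(K;e^{-u})\ge\omega$. Each $E_t$ is a ball $\{r<R\}$ with $R>1$, and a radial cutoff which decreases in $(R-h,R)$ has energy exactly $\omega$ for the weight $e^{-(u\wedge t)}$. This proves \eqref{eq:Def}.

The front stays at $r=2$ during a time $\log A$, with constant perimeter $2^{n-1}\omega$. By Theorem~\ref{th:HI}(i) and uniqueness, \eqref{eq:HI} has no proper solution. The field $z=\partial_r$ satisfies \eqref{eq:Cons}, but not the equation $\dv z=|Du|$ of \cite{MaSe,FGP}. In fact, these two measures give the sphere $\{r=2\}$ the masses $(A-1)2^{n-1}\omega$ and $(\log A)2^{n-1}\omega$, respectively. On the other hand, $u$ is the function selected by Moser's approximation. The $p$-capacitary potential $v_p$ is a multiple of $\int_r^\infty(a(y)y^{n-1})^{-1/(p-1)}\,\mathrm{d}y$, so that $(1-p)\log v_p\to u$ as $p\to1$.

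The flux across the jump is determined by the larger trace of $e^{-u}$. The same rule appears for the operator $\dv(\rho\,D\rho/|D\rho|)$ in the Euclidean theory of diffusion in transparent media \cite{GMP}.

\subsection{Outer obstacles}

Since $X$ need not be complete, it can be any connected open subset $\Omega$ of a manifold. If $\Omega$ is smooth and bounded, and $K$ is the closure of a $C^{1,1}$ domain, we recover the flow with outer obstacle of \cite[Theorem~1.6]{Xu2}. That solution $u$, extended by zero to $K$, is locally Lipschitz. It comes with a field $z$ satisfying
\[
|z|\le1,\qquad\dv z=\langle z,\nabla u\rangle=|\nabla u|\quad\text{in }\Omega\setminus K,\qquad-\langle z,\nabla d_{\partial\Omega}\rangle\ge1-Cd_{\partial\Omega}^{\,\alpha}\quad\text{near }\partial\Omega,
\]
for some $\alpha>0$, where $d_{\partial\Omega}$ is the distance to the boundary. Then \eqref{eq:Cons} holds. So the flux $Q:=-\int_\Omega e^{-u}\langle z,\nabla\phi\rangle$ is the same for all $\phi\in\A(K)$ equal to $1$ near $K$, and $Q\le\Cp(K;e^{-u})$. With $\psi$ as in the proof of Theorem~\ref{th:HI}, the function $\phi=\psi(u)\big(1\wedge(d_{\partial\Omega}/\varepsilon-1)^+\big)$ satisfies $\En(\phi;e^{-(u\wedge t)})\le Q+O(\varepsilon^\alpha)$. Letting $\varepsilon,h\to0$ gives \eqref{eq:Def}.

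Theorem~\ref{th:Exist} and Corollary~\ref{cor:Uniq} therefore extend the well-posedness of the outer obstacle problem to domains with no boundary regularity.

\subsection{Remaining questions}

We have not investigated which assumptions on $X$ make the solution continuous. Nor do we know whether, in every doubling space supporting a $(1,1)$-Poincar\'e inequality, the functions $(1-p)\log v_p$ converge to it under an isoperimetric inequality. Finally, the monotonicity of the Hawking mass requires curvature information and lies outside the scope of this paper.

\end{document}
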